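\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\newcommand\HH{\mathcal{H}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fe{\mathfrak{e}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\p{\mathfrak{p}}
\newcommand\q{\mathfrak{q}}
\newcommand\fr{\mathfrak{r}}
\newcommand\fu{\mathfrak{u}}
\newcommand\eps{\varepsilon}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
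\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Extensions of bounded discriminant]{Extensions of bounded discriminant for certain products of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Malle's conjecture over every number field for $S_3\times S_3\times H$ and $S_3\times S_4\times H$, where $H$ is any regular nilpotent group, and over $\QQ$ for $S_3\times S_3\times S_4\times H$. The proofs use the hyperbola method and the effective equidistribution of closed $\SL_2$-orbits of symplectic lattices.
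\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We count extensions of a number field $k$ whose Galois group is a direct product with at least two non-nilpotent factors. For a transitive group $G\subseteq S_m$, let $N_k(G,X)$ be the number of isomorphism classes of extensions of $k$ of degree $m$, with Galois group $G$ as a permutation group, whose relative discriminant has norm at most $X$. Malle \cite{Mal02,Mal04} conjectured that
\[
N_k(G,X)\sim cX^{1/a}(\log X)^{b-1}.
\]
Here $a$ is the least index of a nontrivial element of $G$, and $b$ is the number of conjugacy classes of index $a$, up to the cyclotomic action. The value of $b$ has to be corrected for some groups \cite{Klu}. The conjecture is known for $S_3$, $S_4$ and $S_5$ over every number field \cite{DH,DW,Bha05,Bha10,BSW}.

Asymptotic formulas for direct products go back to Wang \cite{Wang}, who treated $S_d\times A$ for $3\le d\le 5$ and abelian groups $A$ of suitable order. Masri, Thorne, Tsai and Wang \cite{MTTW} removed the restriction on the order over $\QQ$, and Mishra and Ray \cite{MR} allowed certain nilpotent groups in place of $A$. Many groups whose elements of least index lie in a proper normal subgroup are covered by \cite{ALOWW}. The group $S_3\times S_3\subseteq S_9$ is not of this kind. Other recent cases include families of nilpotent groups \cite{AB} and a sextic action of $S_4$ \cite{6T7}. We have not found in the literature an asymptotic formula for a product of two non-nilpotent groups.

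If the ramified primes are grouped according to their inertia types, the discriminant of a compositum becomes a monomial in the resulting ideals. The counting problem then reduces to estimates in boxes, as in the hyperbola method for rational points \cite{BB}. As in \cite{Wang}, the difficult boxes are those where the ramification common to several factors is large. There are only $O(q^\eps)$ nilpotent extensions ramified at a given set of primes of total norm $q$. For cubic fields the same statement is the open conjecture that the $3$-torsion in quadratic class groups is small. We prove a substitute in mean square that is just strong enough.

\subsection{Results}
Let $k$ be a number field with $r_1$ real and $r_2$ complex places. Let $H\subseteq S_n$ be a nilpotent group of order $n\geq1$ in its regular representation. Direct products act on the product of the underlying sets. We write $|\fa|$ for the norm of an ideal, and $D_A$ for the norm of the discriminant $\fd_A$ of an \'etale algebra $A$ over $k$ or over a completion $k_\p$.

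We begin with two cubic factors.

\begin{theorem}\label{thm:33}
For every $k$ and $H$,
\[
N_k(S_3\times S_3\times H,X)\sim cX^{1/(3n)}\log X,\qquad c=\frac{\kappa_3^2}{6n}\sum_L\prod_\p m_\p(L)\in(0,\infty).
\]
Here $L$ runs over the Galois extensions of $k$ with group $H$, $\kappa_3=\frac12(\frac23)^{r_1}(\frac16)^{r_2}\Res_{s=1}\zeta_k(s)$, and
\[
m_\p(L)=\left(1-\frac1{|\p|}\right)^2\sum_{A,B}\frac{(D_{A\otimes B\otimes L_\p})^{-1/(3n)}}{\sharp\Aut A\cdot\sharp\Aut B},
\]
where $L_\p=L\otimes k_\p$, and $A,B$ run over the isomorphism classes of \'etale cubic $k_\p$-algebras.
\end{theorem}

If one factor is quartic, the logarithm disappears.

\begin{theorem}\label{thm:34}
For every $k$ and $H$ there is $c>0$ such that
\[
N_k(S_3\times S_4\times H,X)\sim cX^{1/(3n)}.
\]
\end{theorem}

For three symmetric factors we also use a pointwise bound for $h_3(F)=\sharp\Cl_F[3]$, namely
\begin{equation}\label{eq:EV}
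h_3(F)\ll_{k,\eps}D_F^{1/3+\eps}\quad\text{for all quadratic extensions }F/k.
\end{equation}
For $k=\QQ$ this is a theorem of Ellenberg and Venkatesh \cite{EV}.

\begin{theorem}\label{thm:334}
Let $k=\QQ$, or let $k$ be any number field that satisfies \eqref{eq:EV}. For every $H$ there is $c>0$ such that
\[
N_k(S_3\times S_3\times S_4\times H,X)\sim cX^{1/(9n)}.
\]
\end{theorem}

The zero-free half-plane for Hecke $L$-functions in the recent preprint \cite{Liu} implies \eqref{eq:EV} for every $k$; see Remark \ref{rem:EV}. We do not use it anywhere else.

By Lemma \ref{lem:index}, the elements of least index are the transpositions of the two factors $S_3$ in Theorem \ref{thm:33}, and those of $S_4$ in Theorems \ref{thm:34} and \ref{thm:334}. So all three theorems agree with Malle's prediction. The smallest cases are the following.
\begin{itemize}
\item The number of nonic fields over $\QQ$ with group $S_3\times S_3$ and discriminant at most $X$ in absolute value is asymptotic to $\frac1{54}(\prod_pm_p)X^{1/3}\log X$, where for $p>3$
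\[
m_p=(1-p^{-1})^2(1+2p^{-1}+p^{-4/3}+3p^{-2}+2p^{-7/3}).
\]
\item Malle's conjecture holds over every number field for $S_3\times S_4$ in degree $12$, and for $S_3\times S_3\times C_2$ in degree $18$.
\item It holds over $\QQ$ for $S_3\times S_3\times S_4$ in degree $36$.
\end{itemize}
Our estimates do not suffice for $S_3\times S_3\times S_3$ or $S_4\times S_4$.

The proofs rest on bounds for
\[
S(X;\q)=\sum_{[F:k]=2,\ D_F\le X,\ \q\mid\fd_F}h_3(F).
\]
Theorem \ref{thm:33} requires $\sum_{Q/2<|\q|\le Q}S(X;\q)^2\ll X^2Q^{-2/3-\delta}$. For $X$ below $Q^{4/3}$ we deduce this from a second moment bound for $h_3$, which refines the method of Heath-Brown and Pierce \cite{HBP}. For $X$ above $Q^{4/3}$ we replace each cubic field by many of its orders, and view these as vectors in symplectic lattices. Both arguments just fail at $X=Q^{4/3}$. The missing power comes from the equidistribution theorem of Einsiedler, Margulis and Venkatesh \cite{EMV}.

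Section \ref{sec:setting} contains notation and known counting results. The second moment is treated in Section \ref{sec:moment}, and individual sums $S(X;\q)$ in Section \ref{sec:forms}. Section \ref{sec:boxes} turns these bounds into a counting lemma for boxes. We apply it to Theorem \ref{thm:33} in Section \ref{sec:33}, and to Theorems \ref{thm:34} and \ref{thm:334} in Section \ref{sec:34}.

\section{Number fields setting}\label{sec:setting}

Implied constants may depend on $k$, $H$, $\eps$ and parameters declared to be fixed. The value of $\eps>0$ may change from line to line, except within the proof of Proposition \ref{prop:moment}.

Let $\OO$ be the ring of integers of $k$, let $n_k=[k:\QQ]$ and $k_\infty=k\otimes\RR$. The letter $\sigma$ runs over the $n_k$ embeddings of $k$ in $\CC$. For a vector $v$ with entries in $k_\infty$, let
\[
\|v\|=\max_\sigma|v_\sigma|^{n_k},
\]
where $|v_\sigma|$ is the Euclidean length. For every fractional ideal $\fa$ and $T>0$,
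\begin{equation}\label{eq:lattice}
\sharp\{\alpha\in\fa\smallsetminus\{0\}:\|\alpha\|\le T\}\ll T/|\fa|.
\end{equation}
A nonzero integral ideal has $O(T^\eps)$ generators with $\|\alpha\|\le T$. We call $\alpha\in k^\times$ \emph{balanced} if $\|\alpha\|\ll|(\alpha)|$. By Dirichlet's theorem, $\alpha$ can be balanced by a unit from any fixed subgroup of finite index in $\OO^\times$.

Quadratic, cubic and quartic \emph{fields} are extensions of $k$ with group $S_2$, $S_3$ and $S_4$, respectively, up to isomorphism.

\subsection{Composita}
The index $\ind(g)$ of $g\in S_m$ is $m$ minus the number of its cycles. Let $\iota(g)=\ind(g)/m$. The exponent of a tame prime in a discriminant is the index of a generator of inertia.

\begin{lemma}\label{lem:index}
For $g\in S_m$ and $g'\in S_{m'}$,
\[
\ind(g,g')=m\ind(g')+\sum_c\ind(g^{|c|}),
\]
where $c$ runs over the cycles of $g'$ and $|c|$ is the length of $c$. In particular, $\iota(g,g')\ge\max\{\iota(g),\iota(g')\}$. A transposition $\tau\in S_3$ has $\iota(\tau)=\frac13$ and $\iota(\tau,\tau)=\frac49$. A $3$-cycle in $S_3$ has $\iota=\frac23$, and every nontrivial element of $H$ has $\iota\ge\frac12$.
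\end{lemma}
\begin{proof}
The cycles of $(g,g')$ above $c$ correspond to the cycles of $g^{|c|}$. Nontrivial elements of $H$ have no fixed points.
\end{proof}

Let $G=S_3^r\times S_4^t\times H$ with $t\le1$. Consider tuples that consist of cubic fields $K_1,\dots,K_r$, a quartic field $E$ if $t=1$, and a Galois extension $L$ with group $H$. We call a tuple \emph{disjoint} if the Galois closures of its entries are linearly disjoint over $k$.

\begin{lemma}\label{lem:tuples}
The tensor product of a disjoint tuple is an extension with group $G$. Every such extension comes from exactly $r!$ disjoint tuples.
\end{lemma}
\begin{proof}
Only the uniqueness up to the order of the $K_i$ needs proof. A surjection from a direct product onto $S_3$ or $S_4$ factors through one factor, because these groups have trivial centre and their proper normal subgroups consist of even permutations. A point stabilizer in $S_4$ surjects onto the quotient $S_3$. So the cubic and quartic fields contained in the tensor product are the given ones. Finally, $L$ is its largest Galois subextension.
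\end{proof}

\subsection{Counting results}
We use the following case of \cite[Theorem 2]{BSW}. For $d=3$ it is due to Datskovsky and Wright \cite{DW}.

\begin{theorem}\label{thm:BSW}
Let $d\in\{3,4\}$. For every prime $\p$, let $\Sigma_\p$ be a set of isomorphism classes of \'etale $k_\p$-algebras of degree $d$, containing all of them for almost all $\p$. The number of $S_d$-extensions $K$ of degree $d$ with $D_K\le X$ and $K\otimes k_\p\in\Sigma_\p$ for all $\p$ is
\[
\kappa_dX\prod_\p\left(1-\frac1{|\p|}\right)\sum_{A\in\Sigma_\p}\frac1{D_A\,\sharp\Aut A}+o(X),
\]
where $\kappa_3$ is as in Theorem \ref{thm:33} and $\kappa_4>0$.
\end{theorem}

For $d=3$ an unrestricted local factor equals $1-|\p|^{-3}$. The \emph{type} of a cubic field $K$ at $\p\nmid6$ is the order of its inertia group. If $F$ is the quadratic resolvent of $K$, then $\fd_K=\fd_F\ff^2$ for an integral ideal $\ff$. The type is $2$ if and only if $\p\mid\fd_F$, and $3$ if and only if $\p\mid\ff$.

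\begin{lemma}\label{lem:cft}\
\begin{enumerate}[label=(\roman*)]
\item There are $O(1)$ quadratic fields with a given discriminant.
\item There are $O(|\ff|^\eps h_3(F))$ cubic fields with given $F$ and $\ff$. Moreover, $h_3(F)$ is at most a constant times one plus the number of those with $\ff=\OO$.
\item There are $O(C^{j})$ Galois extensions with group $H$ that are unramified outside a given set of $j$ primes and the infinite places, where $C$ depends only on $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two quadratic characters with the same conductor differ by a character unramified outside $2\infty$. This gives (i). In (ii) the Galois closure is a cyclic cubic extension of $F$ of conductor $\ff\OO_F$. The $3$-rank of the ray class group exceeds that of $\Cl_F$ by at most $O(1)$ plus twice the number of primes dividing $\ff$. Conversely, the quotients of order $3$ of $\Cl_F$ on which $\operatorname{Gal}(F/k)$ acts by $-1$ give distinct cubic fields with $\ff=\OO$, and the invariant part of $\Cl_F/3\Cl_F$ is $\Cl_k/3\Cl_k$. For (iii), use a central series of $H$ with quotients of prime order $\ell$. At each step two lifts differ by one of $O(\ell^j)$ characters.
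\end{proof}

In particular, $S(X;\OO)\ll X$. We also use the trivial bound $h_3(F)\ll D_F^{1/2+\eps}$.

\section{The second moment}\label{sec:moment}

Let $\mathcal P(P)$ be the set of prime ideals with $P<|\p|\le2P$ that have a totally positive generator. For large $P$ we have $\sharp\mathcal P(P)\asymp P/\log P$. For each of them we fix a balanced totally positive generator.

\begin{definition}
For $\eta>0$, let $\mathcal E_\eta(X)$ be the set of quadratic fields $F$ with $D_F\le X$ that have the following property. For some power of two $P\in[X^\eta,X]$, fewer than a third of the primes in $\mathcal P(P)$ split in $F$, or fewer than a third are inert.
\end{definition}

\begin{lemma}\label{lem:sieve}
For fixed $\eta>0$, we have $\sharp\mathcal E_\eta(X)\ll X^\eps$.
\end{lemma}
\begin{proof}
This is the large sieve argument used in \cite{HBP}. Let $\chi_F$ be the character of $F$, and let $\fa$ run over the integral ideals with a totally positive generator. Given $F$, for all but $O(1)$ fields $F'$ the product $\chi_F\chi_{F'}$ does not come from the narrow class group. For those $F'$, with $D_F,D_{F'}\le X$, the convexity bound gives $\sum_{|\fa|\le T}\chi_F(\fa)\chi_{F'}(\fa)\ll X^{O(1)}T^{1-c}$ for some $c>0$. There are $O(X)$ fields. So by duality there is $C$ such that
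\[
\sum_{D_F\le X}\Big|\sum_{|\fa|\le T}c_\fa\chi_F(\fa)\Big|^2\ll T\sum_\fa|c_\fa|^2\qquad(T\ge X^C).
\]
Fix $j\ge C/\eta$, and apply this with $T=(2P)^j$ to the $j$-th power of $\sum_{\p\in\mathcal P(P)}\chi_F(\p)$. It shows that this sum exceeds $\frac14\sharp\mathcal P(P)$ in absolute value for $O((\log X)^j)$ fields. Only $O(1)$ primes in $\mathcal P(P)$ ramify in a given $F$, and there are $O(\log X)$ values of $P$.
\end{proof}

For $k=\QQ$, Heath-Brown and Pierce \cite{HBP} proved the next bound with exponent $23/18$. The construction of relations among split primes comes from \cite{EV,HBP}, and the factorization used to count pairs appears in \cite{Sound}. The gain comes from keeping only pairs of distinct relations with the same discriminant.

\begin{proposition}\label{prop:moment}
We have $\sum_{D_F\le X}h_3(F)^2\ll X^{5/4+\eps}$.
\end{proposition}
\begin{proof}
We may assume that $X$ is large and $X/2<D_F\le X$. The fields in $\mathcal E_{\eps/3}(X)$ contribute $O(X^{1+\eps})$. Those with $h_3(F)\le X^{1/4+3\eps}$ contribute $O(X^{5/4+3\eps})$, as $S(X;\OO)\ll X$. Consider the remaining fields with $U<h_3(F)\le2U$, where $U\ge X^{1/4+3\eps}$.

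Let $\mathcal C$ be the Arakelov class group of $F$; see \cite{Schoof}. It is an extension of $\Cl_F$ by the flat torus defined by the logarithmic unit lattice. Its volume is $O(X^{1/2+\eps/2})$ by the class number formula. The subgroup $3\mathcal C$ contains the torus and has index $h_3(F)$. Nonzero vectors of the unit lattice have length $\gg1$, since $F$ has bounded degree. So balls of radius $1/2$ have volume $\gg1$, and $3\mathcal C$ is covered by $O(ZX^{-\eps/2})$ balls of radius $1$, where $Z\asymp X^{1/2+\eps}/U$ is a power of two. In particular,
\[
X^{\eps/2}\ll Z\ll X^{1/4-2\eps}.
\]

There are $\gg Z/\log Z$ primes $\p\in\mathcal P(Z)$ that split in $F$. Choose a prime $\mathfrak P$ above each. It defines a class $[\mathfrak P]\in\mathcal C$, with the same scaling at all infinite places. By the Cauchy--Schwarz inequality there are $\gg Z$ unordered pairs $\p\ne\p'$ such that $3[\mathfrak P]$ and $3[\mathfrak P']$ lie in the same ball. For such a pair, $(\mathfrak P/\mathfrak P')^3$ has a generator all of whose conjugates are $\asymp1$ in absolute value. Multiplying it by the cube of the generator of $\p'$ gives a generator $\beta$ of $(\mathfrak P\overline{\mathfrak P'})^3$. This ideal is not Galois invariant, so $\beta\notin k$. Let
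\[
u=\beta+\bar\beta,\qquad w=\beta\bar\beta,\qquad y=u^2-4w.
\]
These elements of $\OO$ satisfy $\|u\|\ll Z^3$ and $\|w\|,\|y\|\ll Z^6$. Moreover $(w)=(\p\p')^3$, so different pairs give different $w$, and $F=k(\sqrt y)$.

As $y$ is the discriminant of $\OO[\beta]$, we have $(y)=\fd_F\mathfrak v^2$ for an integral ideal $\mathfrak v$ with
\begin{equation}\label{eq:V}
1\le|\mathfrak v|\ll V:=Z^3X^{-1/2}.
\end{equation}
So for given $F$ there are $O(VX^\eps)=O(ZX^{-3\eps})$ possible values of $y$. By the Cauchy--Schwarz inequality again, $F$ gives $\gg Z^2/(VX^\eps)$ quadruples $(u_1,w_1,u_2,w_2)$ with $w_1\ne w_2$ and the same $y$. They satisfy
\[
(u_1-u_2)(u_1+u_2)=4(w_1-w_2)\ne0,
\]
and each of them determines $F$.

Over all $F$, there are $O(Z^2X^\eps)$ choices for each $w_i$, and then $O(X^\eps)$ choices for $(u_1,u_2)$ by the divisor bound. Hence the number of fields is
\[
\ll Z^2VX^{4\eps}\ll X^{2+9\eps}U^{-5}.
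\]
They contribute $O(X^{2+9\eps}U^{-3})$, and we sum this over dyadic $U\ge X^{1/4+3\eps}$.
\end{proof}

\begin{remark}\label{rem:EV}
By \eqref{eq:V}, the fields considered in the proof have $U\ll X^{1/3+\eps}$. Suppose that the finite order Hecke $L$-functions over $k$ have no zeros in a half-plane $\operatorname{Re}s>1-c$, as asserted for every $k$ in \cite{Liu}. Then the prime sum in Lemma \ref{lem:sieve} is $O(P^{1-c}(\log X)^2)$ unless $\fd_F=\OO$. So for large $X$ the set $\mathcal E_\eta(X)$ contains no other fields, and \eqref{eq:EV} holds.
\end{remark}

\section{Cubic fields with prescribed ramification}\label{sec:forms}

In this section $\q$ is a squarefree ideal prime to $6$, and $q=|\q|$. For $k=\QQ$, the levels of distribution in \cite{TT} concern $q$ below $X^{1/2}$, on average. We need upper bounds for individual moduli that may be much larger.

\begin{proposition}\label{prop:S}
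Let $X\ge q$.
\begin{enumerate}[label=(\roman*)]
\item We have $S(X;\q)\ll q^\eps(X/q+X^{1/2}q^{1/2})$.
\item If $X\le q^3$, then $S(X;\q)\ll q^\eps(X^{1/2}+X^{7/6}q^{-10/9})$.
\item There are $\delta_1,\eta_1>0$, depending only on $k$, such that for $X\le q^{3/2}$ the fields outside $\mathcal E_{\eta_1}(X)$ contribute $O(X^{1/2-\delta_1})$ to $S(X;\q)$.
\end{enumerate}
\end{proposition}

The sum $S(X;\q)$ has $O(X/q)$ terms, which is acceptable in all three parts. By Lemma \ref{lem:cft}(ii) and a dyadic decomposition, it suffices to prove the corresponding bounds for the set $\mathcal K$ of cubic fields with
\[
\ff=\OO,\qquad\q\mid\fd_K,\qquad X/2<D_K\le X.
\]

\subsection{Binary cubic forms}
Let $V$ be the space of forms $f=ax^3+bx^2y+cxy^2+dy^3$, which we write as $(a,b,c,d)$. The group $\SL_2$ acts by $(gf)(x,y)=f((x,y)g)$. It preserves the discriminant and the symplectic form
\[
\omega(f,f')=3ad'-bc'+cb'-3da'.
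\]
In this section $G=\SL_2(k_\infty)$, and $\Omega\subseteq G$ is a fixed compact neighbourhood of the identity. Let $D_f=|(\Disc f)|$.

\begin{definition}
A \emph{framed form} is a pair $(f,h)$, where $f\in V(\OO)$ is irreducible over $k$ with balanced discriminant, and $h\in G$ satisfies $\|hf\|\ll D_f^{1/4}$.
\end{definition}

For a framed form, $|(hf)_\sigma|^{n_k}\asymp D_f^{1/4}$ for every $\sigma$. Every irreducible $f\in V(\OO)$ with balanced discriminant has a frame $h$. Indeed, up to scalars, $\SL_2(\RR)$ and $\SL_2(\CC)$ have finitely many orbits of forms with nonzero discriminant.

Each $K\in\mathcal K$ has an order of bounded index that is free over $\OO$. The Delone--Faddeev correspondence, followed by multiplication by a unit, gives a framed form $(f_K,h_K)$ such that a root of $f_K$ generates $K$, $\q\mid\Disc f_K$ and $D_{f_K}\asymp X$.

\begin{proof}[Proof of Proposition \ref{prop:S}(i)]
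We use Bhargava's averaging \cite{Bha05}. Let $Y=X^{1/4}$, and consider the map $\Omega\times\mathcal K\to G/\SL_2(\OO)$ given by $(u,K)\mapsto uh_K$. Stabilizers of irreducible forms have bounded order. So the fibre above $g$ has cardinality at most a constant times the number of irreducible $f\in V(\OO)$ with $\q\mid\Disc f$ and $\|gf\|\ll Y$.

By reduction theory, every coset has a representative $g_0\diag(t^{1/n_k},t^{-1/n_k})g_1$. Here $g_0$ lies in a fixed compact set, $t\ge1$ is a power of two, and $g_1$ lies in a fixed finite subset of $\SL_2(k)$. The cosets with a given $t$ have measure $O(t^{-2})$. Replacing $f$ by a fixed integral multiple of $g_1f$, we obtain
\[
\sharp\mathcal K\ll\sum_tt^{-2}N(t),
\]
where $N(t)$ counts the $f\in V(\OO)$ with $\q\mid\Disc f$ and
\[
0<\|a\|\ll Yt^{-3},\quad\|b\|\ll Yt^{-1},\quad\|c\|\ll C_1:=Yt,\quad\|d\|\ll C_2:=Yt^3.
\]
We may assume that $t^3\ll Y$.

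Fix $a$ and $b$. Let $\q'$ be the part of $\q$ prime to $a$, and $q'=|\q'|$. We have
\[
27a^2\Disc f=4I^3-J^2,\qquad I=b^2-3ac,\quad J=2b^3-9abc+27a^2d.
\]
The map $(c,d)\mapsto(I,J)$ is an affine bijection modulo $\q'$. So the solutions of $\Disc f\equiv0$ modulo $\q'$ are parametrized bijectively by $(I,J)=(z^2,2z^3)$ with $z\in\OO/\q'$.

Let $\mathfrak D$ be the different of $k$. Majorize the conditions on $c$ and $d$ by Schwartz functions with compactly supported Fourier transforms. By Poisson summation, the number of pairs $(c,d)$ is
\[
\ll\frac{C_1C_2}{q'^2}\sum_{\substack{m_1,m_2\in(\q'\mathfrak D)^{-1}\\\|m_i\|\ll1/C_i}}\Big|\sum_{z\in\OO/\q'}e^{2\pi i\operatorname{Tr}(m_1c(z)+m_2d(z))}\Big|.
\]
Let $\fe$ be the largest divisor of $\q'$ with $m_1,m_2\in\fe(\q'\mathfrak D)^{-1}$. By Weil's bound the inner sum is $O(q^\eps(q'|\fe|)^{1/2})$. By \eqref{eq:lattice}, the number of nonzero pairs $(m_1,m_2)$ with given $\fe$ is $O(q'^2/(|\fe|^2C_1C_2)+q'/(|\fe|C_1))$. So there are
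\[
\ll q^\eps(C_1C_2/q'+q^{1/2}+C_2q'^{-1/2})
\]
pairs $(c,d)$. There are $O(Y/t)$ values of $b$, and $\sum_aq/q'\ll q^\eps Yt^{-3}$ by \eqref{eq:lattice}. Hence
\[
N(t)\ll q^\eps(Y^4/q+Y^2q^{1/2}+Y^3q^{-1/2}).
\]
The last term is at most $Y^4/q+Y^2$, and the result follows.
\end{proof}

\subsection{Symplectic lattices}
For an integral ideal $\fa$, let $\LL_\fa=\{f\in V(\OO):c,d\in\fa\}$. Then $\omega(\LL_\fa,\LL_\fa)\subseteq\fa$. Let $\Gamma\subseteq\SL_2(\OO)$ be the subgroup of matrices with lower left entry in $\q$. Then $q\ll\vol(G/\Gamma)\ll q^{1+\eps}$.

The stabilizer of $\LL_\q$ in $G$ is exactly $\Gamma$. Indeed, an element $\gamma$ of the stabilizer lies in $\SL_2(k)$, since $V$ is a faithful representation. Applying $\gamma$ to $x^3$ and to $\q y^3$ shows that the cubes of its entries are integral, and that $\gamma_{21}^3\in\q$.

Write $\q=\xi\fa$, where $\fa$ belongs to a fixed set of integral representatives of the narrow class group and $\xi$ is balanced and totally positive. Choose $\xi^{1/2}\in k_\infty$, and for $g\in G/\Gamma$ let
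\[
\Lambda_g=\xi^{-1/2}g\LL_\q=g\,a_\xi\LL_\fa,\qquad a_\xi=\diag(\xi^{-1/2},\xi^{-1/2},\xi^{1/2},\xi^{1/2}).
\]
The element $a_\xi$ lies in $G'=\Sp(V(k_\infty),\omega)$. So $\omega(\Lambda_g,\Lambda_g)\subseteq\OO$. Let $\lambda(R)$ be the measure of the set of $g\in G/\Gamma$ such that $\Lambda_g$ contains a nonzero vector with $\|v\|\le R$.

\begin{lemma}\label{lem:EMV}
There is $\theta_0>0$ such that $\lambda(R)\ll q^{1+\eps}R^4$ for $q^{-\theta_0}\le R\le1$.
\end{lemma}
\begin{proof}
We recall \cite[Theorem 1.3]{EMV}. Let $G'$ be the group of real points of a semisimple $\QQ$-group, and $\Gamma'$ a congruence subgroup. Let $G\subseteq G'$ be connected and semisimple without compact factors, and assume that its Lie algebra has trivial centralizer. Then there is $\delta_0>0$ with the following property. For every closed orbit $Gx\subseteq G'/\Gamma'$ and every sufficiently large $W$, there is a group $G\subseteq G_1\subseteq G'$ such that $G_1x$ is closed of volume at most $W$, and the averages of any $\Phi\in C_c^\infty(G'/\Gamma')$ over $Gx$ and $G_1x$ differ by at most $W^{-\delta_0}\mathcal S(\Phi)$. Here $\mathcal S$ is a fixed Sobolev norm, whose weight grows polynomially in the cusps.

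We may assume that $q$ is large. Take for $\Gamma'$ the stabilizer of $\LL_\fa$, and let $x=a_\xi\Gamma'$ and $W=q^{1/2}$. The orbit $Gx\cong G/\Gamma$ consists of the lattices $\Lambda_g$. It is closed, of volume $\gg q$. As a $G$-module, the Lie algebra of $G'$ is the sum over the infinite places $w$ of $\mathfrak{sl}_2(k_w)\oplus\Sym^6(k_w^2)$. These summands are irreducible, nontrivial and pairwise non-isomorphic. In particular the centralizer is trivial.

The Lie algebra of $G_1$ is larger than that of $G$, as otherwise $G_1x$ would have volume $\gg q$. So $G_1$ contains a normal factor $\Sp_4(k_w)$ of $G'$. By strong approximation all orbits of this factor are dense. Hence $G_1=G'$.

By Siegel's mean value formula for the symplectic group \cite{Weil}, the lattices in $G'/\Gamma'$ with a nonzero vector $\|v\|\le CR$ have measure $O_C(R^4)$. Convolve the indicator function of their complement with a fixed smooth, compactly supported probability density on $G'$. For a suitable constant $C$, we obtain a function $0\le\Phi\le1$ with average $1-O(R^4)$ that vanishes on lattices with a nonzero vector $\|v\|\le R$. By Mahler's criterion it has compact support. Its derivatives are bounded, so $\mathcal S(\Phi)\ll R^{-O(1)}$. Therefore
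\[
\lambda(R)/\vol(G/\Gamma)\ll R^4+R^{-O(1)}q^{-\delta_0/2},
\]
which is $O(R^4)$ if $\theta_0$ is small.
\end{proof}

One lattice may contain many short vectors if they lie in an isotropic plane. The following invariant measures this. Let $(f,h)$ be a framed form with $f\in\LL_\q$. For $\varphi\in V(k)$, let
\[
\hgt_f(\varphi)=\prod_\sigma\dist\big((h\varphi)_\sigma,\CC(hf)_\sigma\big).
\]
Then $\hgt_f(\alpha\varphi+\beta f)=|(\alpha)|\hgt_f(\varphi)$ for $\alpha\in k^\times$ and $\beta\in k$. Let $f^\perp\subseteq V(k)$ be the orthogonal space of $f$ for $\omega$, and define
\[
\mu(f,h)=q^{-1/2}\min\{\hgt_f(\varphi):\varphi\in\LL_\q\cap f^\perp,\ \varphi\notin kf\}.
\]
The minimum is attained. Indeed, the image of $\LL_\q\cap f^\perp$ in $f^\perp/kf$ is a lattice, and a unit makes the factors of $\hgt_f(\varphi)$ comparable. Replacing $(f,h)$ by $(\gamma f,h\gamma^{-1})$ with $\gamma\in\Gamma$ does not change $\mu$.

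\begin{lemma}\label{lem:packing}
Let $0<\nu\ll\min\{1,R\}$. Let $\mathcal G$ be a set of framed forms with $f\in\LL_\q$, $D_f\asymp R^4q^2$ and $\mu(f,h)\gg\nu$. Assume that the forms $f$ are pairwise inequivalent under $\Gamma\times k^\times$. Then for some constant $C$,
\[
\sharp\mathcal G\ll(R/\nu)^4\lambda(CR).
\]
\end{lemma}
\begin{proof}
Consider the map $\Omega\times\mathcal G\to G/\Gamma$ given by $(u,f,h)\mapsto uh$. A point in the fibre above $g\Gamma$ has $uh=g\gamma$ with $\gamma\in\Gamma$. It gives a vector
\[
v=\xi^{-1/2}uhf=\xi^{-1/2}g\gamma f\in\Lambda_g
\]
with $|v_\sigma|^{n_k}\asymp R$ for all $\sigma$. So the image has measure at most $\lambda(CR)$, and it suffices to show that every fibre has $O((R/\nu)^4)$ points. The line $kv$ determines $(f,h)$. It determines $\gamma$ up to the stabilizer of $kf$, which has order at most $12$. So we have to count the lines $kv$.

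Let $v,v'$ come from the same fibre, with $kv\ne kv'$. By the definition of $\mu$,
\begin{equation}\label{eq:separated}
\omega(v,v')\in\OO\smallsetminus\{0\}\qquad\text{or}\qquad\prod_\sigma\dist(v'_\sigma,\CC v_\sigma)\gg\nu.
\end{equation}
Let $\rho=c\nu^{1/n_k}$ for a small constant $c>0$. Let $B(v)$ be the set of vectors $tv+z$, with $t\in k_\infty$ and $z\in V(k_\infty)$, such that
\[
1\le|t_\sigma|\le2,\qquad|z_\sigma|\le\rho,\qquad|\omega(v_\sigma,z_\sigma)|\le\rho^2\qquad\text{for all }\sigma.
\]
At a real place these conditions define a set of volume $\gg|v_\sigma|\cdot\rho^2\cdot\rho^2/|v_\sigma|=\rho^4$. At a complex place the volume is $\gg\rho^8$. So $B(v)$ has volume $\gg_c\nu^4$, and it lies in a fixed ball of volume $O(R^4)$.

It remains to show that $B(v)$ and $B(v')$ are disjoint. Suppose that $w=tv+z=t'v'+z'$. Then $\dist(v'_\sigma,\CC v_\sigma)\le2\rho$ for all $\sigma$. Also
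\[
tt'\omega(v,v')=\omega(w-z,w-z')=-t'\omega(v',z')-t\omega(z,v)+\omega(z,z'),
\]
which is $O(\rho^2)$ at every $\sigma$. For small $c$ this contradicts \eqref{eq:separated}.
\end{proof}

\subsection{Passing to suborders}
Roots of a cubic form modulo $\p$ correspond to suborders of index $\p$ of the associated ring; see \cite{DH,BBP}. We show that passing to a suborder almost always increases $\mu$ if $\mu$ is very small.

\begin{lemma}\label{lem:step}
Let $(f,h)$ be a framed form with $f\in\LL_\q$.
\begin{enumerate}[label=(\roman*)]
\item We have $\mu(f,h)\gg q^{1/6}D_f^{-1/4}$.
\item Assume that $D_f\le P^C$ with $C$ fixed. For all but $O(1)$ of the primes $\p=(\pi)\in\mathcal P(P)$ that are inert in $k(\sqrt{\Disc f})$, there is a framed form $(f',h')$ with $f'\in\LL_\q$ that defines the same field as $f$ and satisfies
\[
\Disc f'=\pi^2\Disc f,\qquad\mu(f',h')\gg\min\{P^{3/2}\mu(f,h),P^{-3/2}\}.
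\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi_1$ attain the minimum that defines $\mu(f,h)$. The resultant $\Res(f,\varphi_1)$ is nonzero, as $f$ is irreducible. It lies in $\q^2$, as two columns of the Sylvester matrix have entries in $\q$. The resultant is $\SL_2$-invariant of bidegree $(3,3)$, and it does not change if a multiple of $f$ is added to $\varphi_1$. Hence
\begin{equation}\label{eq:res}
q^2\le|(\Res(f,\varphi_1))|\ll D_f^{3/4}\hgt_f(\varphi_1)^3.
\end{equation}
This proves (i).

Let $Q_f=(b^2-3ac)x^2+(bc-9ad)xy+(c^2-3bd)y^2$ be the Hessian of $f$. A direct computation shows that $xQ_f$ and $yQ_f$ lie in $\LL_\q\cap f^\perp$. By Minkowski's theorem there is a nonzero linear form $l$ over $\OO$ with $\|hl\|\ll1$. The form $lQ_f$ is reducible, so it is not in $kf$. Thus $\hgt_f(\varphi_1)\le\hgt_f(lQ_f)\ll D_f^{1/2}$. By \eqref{eq:res}, only $O(1)$ primes in $\mathcal P(P)$ divide $2\Disc(f)\Res(f,\varphi_1)$. We discard them. This includes the divisors of $\q$.

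Let $\p$ be one of the remaining inert primes. As $\Disc f$ is not a square modulo $\p$, the form $f$ has a simple root in $\PP^1(\OO/\p)$. It lifts to a root modulo $\p^3$. Since $\Gamma$ surjects onto $\SL_2(\OO/\p^3)$, we may translate $f$, $h$ and $\varphi_1$ and assume that $f(0,1)=d\in\p^3$. Then $\varphi_1(0,1)\notin\p$, because $\p$ does not divide the resultant. Let $g=\diag(\pi^{1/2},\pi^{-1/2})\in G$, and define
\[
f'=\pi^{1/2}gf=(\pi^2a,\pi b,c,d/\pi)\in\LL_\q,\qquad h'=hg^{-1}.
\]
Then $\Disc f'=\pi^2\Disc f$ and $h'f'=\pi^{1/2}hf$. So $(f',h')$ is a framed form for the same field.

Let $\varphi'=(a',b',c',d')\in\LL_\q\cap f'^\perp$ with $\varphi'\notin kf'$, and put
\[
\varphi=\pi^{3/2}g^{-1}\varphi'=(a',\pi b',\pi^2c',\pi^3d').
\]
Then $\varphi\in\LL_\q\cap f^\perp$, $\varphi\notin kf$, and
\begin{equation}\label{eq:transfer}
\hgt_{f'}(\varphi')=|\p|^{-3/2}\hgt_f(\varphi).
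\end{equation}

Suppose first that $f,\varphi_1,\varphi$ are linearly independent. Since $\omega$ is nondegenerate on the plane $f^\perp/kf$, the value $\omega(\varphi,\varphi_1)$ is a nonzero element of $\q$. It does not change if we add multiples of $f$ to either argument. So
\[
q\ll\hgt_f(\varphi)\hgt_f(\varphi_1)\le\hgt_f(\varphi)^2.
\]
Otherwise $\varphi=\alpha\varphi_1+\beta f$ with $\alpha\neq0$. The forms $f$ and $\varphi_1$ are independent modulo $\p$, so $\alpha$ and $\beta$ are integral at $\p$. Evaluating at $(0,1)$ shows that $\pi^{-3}\alpha$ is integral at $\p$. So the class of $\pi^{-3}\varphi$ in $f^\perp/kf$ lies in the image of $\LL_\q\cap f^\perp$ locally at $\p$. The same holds at every other prime, where $\pi$ is a unit, and hence globally. By minimality,
\[
\hgt_f(\varphi)\ge|\p|^3\hgt_f(\varphi_1).
\]
Together with \eqref{eq:transfer}, these two cases prove (ii).
\end{proof}

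\begin{proof}[Proof of Proposition \ref{prop:S}(ii) and (iii)]
We may assume that $q$ is large and $q\le X\le q^3$. We shall choose a fixed integer $j$ and a power of two $P$ with
\[
q^{1/8}\ll P^j\ll q^{1/2}.
\]
Let $\mathcal K'\subseteq\mathcal K$ be the set of fields in whose resolvent at least a third of the primes in $\mathcal P(P)$ are inert. The resolvents of the other fields lie in $\mathcal E_\eta(X_0)$ for $\eta=1/(25j)$ and every $X_0\in[X,q^3]$. This applies in particular to the value of $X$ before the dyadic decomposition. These resolvents are excluded in (iii). In (ii) their contribution is acceptable by Lemma \ref{lem:sieve} and the trivial bound for $h_3$. So it suffices to bound $\sharp\mathcal K'$.

Let $K\in\mathcal K'$. The form $f_K$ has a multiple root in $\PP^1(\OO/\p)$ for every $\p\mid\q$. After a translation by $\SL_2(\OO)$ we may assume that $f_K\in\LL_\q$. Apply Lemma \ref{lem:step}(ii) $j$ times in succession, with distinct primes. There are $\gg P/\log P$ choices at each step. For each of $\gg P^jq^{-\eps}$ squarefree ideals $\fn$ we obtain a framed form $(f,h)$ for $K$ with $(\Disc f)=\fn^2(\Disc f_K)$ and
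\begin{equation}\label{eq:mu}
\mu(f,h)\gg\min\{P^{3j/2}q^{1/6}X^{-1/4},P^{-3/2}\}.
\end{equation}
The action of $\Gamma\times k^\times$ preserves the field, and it preserves the discriminant up to fourth powers. So the forms for different pairs $(K,\fn)$ are inequivalent. Let $R^4=XP^{2j}/q^2$. Lemma \ref{lem:packing} gives
\begin{equation}\label{eq:amplified}
\sharp\mathcal K'\ll q^\eps P^{-j}(R/\nu)^4\lambda(CR)
\end{equation}
whenever $\nu\ll R$ and $\nu$ is at most a constant times the right-hand side of \eqref{eq:mu}.

For (ii), take $j$ large in terms of $\eps$, and
\[
P^j\asymp\max\{qX^{-1/2},X^{1/6}q^{-1/9}\}.
\]
This maximum lies between $q^{1/6}$ and $q^{1/2}$. Then $R\gg1$, and we can take $\nu=P^{-3/2}$. With $\lambda(CR)\ll q^{1+\eps}$, we get $\sharp\mathcal K'\ll q^\eps P^6\cdot XP^j/q$. As $P^6\ll q^{3/j}$, this proves (ii).

For (iii), let $\theta=\min\{\theta_0/2,1/18\}$, and fix $j\ge1/\theta$. Take $P^j\asymp q^{1-2\theta}X^{-1/2}$. This is in the required range, since $q\le X\le q^{3/2}$. Then $R\asymp q^{-\theta}$, $P^{-3/2}\gg R$, and
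\[
P^{3j/2}q^{1/6}X^{-1/4}\asymp q^{5/3-3\theta}/X\ge1.
\]
So we can take $\nu=R$. By \eqref{eq:amplified} and Lemma \ref{lem:EMV},
\[
\sharp\mathcal K'\ll q^{1+\eps}P^{-j}R^4\ll X^{1/2}q^{-2\theta+\eps}.\qedhere
\]
\end{proof}

\section{Counting in boxes}\label{sec:boxes}

For $A>0$ and a squarefree ideal $\q$ prime to $6$, let
\[
B(A;\q)=\sum_\fg|\fg|^{1/2}S(A|\q|/|\fg|^2;\q),
\]
where $\fg$ runs over the nonzero integral ideals. For other $\q$, we set $B(A;\q)$ and $S(X;\q)$ equal to zero. Consider the cubic fields $K$ that have type $2$ at the primes dividing $\q$ and type $3$ at the primes dividing a squarefree ideal $\ff$ prime to $6\q$. By Lemma \ref{lem:cft}(ii),
\begin{equation}\label{eq:box}
\sharp\{\text{such }K:D_K\le A|\q||\ff|^2\}\ll|\ff|^\eps B(A;\q).
\end{equation}

\begin{lemma}\label{lem:counting}
There is $\delta\in(0,\frac13)$ such that for all $A>0$ and $Q,U\ge1$,
\begin{enumerate}[label=(\roman*)]
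\item $B(A;\q)\ll A|\q|^{1/2+\eps}$,
\item $\sum_{|\q|\le Q}\big(\sum_{|\fu|\le U}B(A;\q\fu)\big)^2\ll A^2U^{2+\eps}Q^{4/3-\delta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The series $\sum_\fg|\fg|^{-3/2}$ converges. By the triangle inequality it suffices to prove both bounds with $S(A|\q|;\q)$ in place of $B(A;\q)$. This vanishes for $A<1$, so let $A\geq1$. Part (i) follows from Proposition \ref{prop:S}(i) if $A\ge|\q|$, and from Proposition \ref{prop:S}(ii) otherwise.

For (ii), we first show that for some $\delta_2>0$ and all $X\ge Q$,
\begin{equation}\label{eq:meansquare}
\sum_{Q/2<|\q|\le Q}S(X;\q)^2\ll X^{2+\eps}Q^{-2/3-\delta_2}.
\end{equation}
Suppose that $X\le Q^{4/3-\delta_1}$. Each sum $S(X;\q)$ has $O(X/Q)$ terms. The Cauchy--Schwarz inequality, the divisor bound and Proposition \ref{prop:moment} show that the left-hand side is
\[
\ll X^{9/4+\eps}Q^{-1}\le X^{2+\eps}Q^{-2/3-\delta_1/4}.
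\]
Now suppose that $X>Q^{4/3-\delta_1}$. Write $S=S'+S''$, where $S''$ is the contribution of $\mathcal E_{\eta_1}(X)$. Then $\sum_\q S''(X;\q)^2\ll X^{1+\eps}$, which is acceptable. With $q=|\q|$, the three parts of Proposition \ref{prop:S}, in reverse order, give
\[
S'(X;\q)\ll X^{1+\eps}\cdot\begin{cases}
Q^{-2/3-\delta_1/2}&\text{if }X\le q^{3/2},\\
Q^{-25/36}&\text{if }q^{3/2}<X\le q^{5/2},\\
Q^{-3/4}&\text{if }X>q^{5/2}.
\end{cases}
\]
Also $\sum_\q S'(X;\q)\ll X^\eps S(X;\OO)\ll X^{1+\eps}$. This proves \eqref{eq:meansquare}.

If $A\ge(QU)^2$, then $S(A|\q\fu|;\q\fu)\ll A(QU)^\eps$ by Proposition \ref{prop:S}(i), and (ii) follows. Otherwise, the divisor bound gives
\[
\sum_{|\fu|\le U}S(A|\q\fu|;\q\fu)\ll(QU)^\eps S(AU|\q|;\q).
\]
We apply \eqref{eq:meansquare} to each dyadic range $Q'/2<|\q|\le Q'$, with $X=AUQ'\ll(QU)^3$.
\end{proof}

\section{Two cubic factors}\label{sec:33}

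\begin{proof}[Proof of Theorem \ref{thm:33}]
We first count all triples $(K_1,K_2,L)$, disjoint or not, by the height
\[
\HH=(D_{K_1\otimes K_2\otimes L})^{1/(3n)}.
\]
Let $N(T)$ be the number of triples with $\HH\le T$, where $T\ge2$. We call a prime $\p\nmid6n$ \emph{shared} if it ramifies in $L$, or in both $K_1$ and $K_2$. Let $\fm$ be the product of the shared primes, and let $a_i$ be the norm of the part of $\fd_{K_i}$ prime to $\fm$.

A prime $\p\nmid6n$ with inertia generator $g$ contributes $|\p|^{3\iota(g)}$ to $\HH$. By Lemma \ref{lem:index} this is at least $|\p|^{4/3}$ if $\p$ is shared. Otherwise it equals the contribution of $\p$ to $D_{K_1}D_{K_2}$. The primes dividing $6n$ contribute bounded factors. So
\begin{equation}\label{eq:height}
\HH\gg a_1a_2|\fm|^{4/3}.
\end{equation}

\begin{lemma}\label{lem:tail}
For $M_0\geq1$, there are $O(M_0^{-\delta/2}T\log T)$ triples with $\HH\le T$ and $|\fm|>M_0$.
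\end{lemma}
\begin{proof}
For $1\le i,j\le3$, let $\fm_{ij}$ be the product of the shared primes at which $K_1$ has type $i$ and $K_2$ has type $j$. Consider the box
\[
M_{ij}/2<|\fm_{ij}|\le M_{ij},\qquad A_i/2<a_i\le A_i,
\]
whose parameters are powers of two. Let $M=\prod M_{ij}$. Given $\fm$, there are $O(M^\eps)$ fields $L$ by Lemma \ref{lem:cft}(iii). Put $\q=\fm_{22}$, $\fu_1=\fm_{21}\fm_{23}$ and $\fu_2=\fm_{12}\fm_{32}$. By \eqref{eq:box}, the number of triples in the box is
\[
\ll M^\eps M_{11}M_{13}M_{31}M_{33}\sum_{|\q|\le M_{22}}\ \sum_{|\fu_1|\le M_{21}M_{23}}B(A_1;\q\fu_1)\sum_{|\fu_2|\le M_{12}M_{32}}B(A_2;\q\fu_2).
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:counting}(ii), this is
\[
\ll A_1A_2M^{1+\eps}M_{22}^{1/3-\delta}\le A_1A_2M^{4/3-\delta+\eps}.
\]
By \eqref{eq:height} we have $A_1A_2\ll TM^{-4/3}$. The sum over $A_1$ and $A_2$ is therefore $O(M^{-\delta+\eps}T\log T)$. It remains to sum over the $M_{ij}$ with $M>M_0$.
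\end{proof}

We obtain the main term by truncating the discriminant, as in \cite{Wang}. Let $\mathcal S$ be the set of primes that divide $6n$ or have norm at most $M_0$. Define $\HH_{\mathcal S}$ by taking the local factors of $\HH$ at the primes in $\mathcal S$, and those of $D_{K_1}D_{K_2}$ elsewhere. Let $N_{\mathcal S}(T)$ count the triples with $\HH_{\mathcal S}\le T$ such that $L$ is unramified at the primes outside $\mathcal S$. For such $L$ we have $\HH\le\HH_{\mathcal S}$, with equality if all shared primes lie in $\mathcal S$. By Lemma \ref{lem:tail},
\begin{equation}\label{eq:sandwich}
0\le N(T)-N_{\mathcal S}(T)\ll M_0^{-\delta/2}T\log T.
\end{equation}

Fix $L$ and the completions of $K_1$ and $K_2$ at $\mathcal S$. There are finitely many choices. For each of them, $\HH_{\mathcal S}$ is a constant multiple of $D_{K_1}D_{K_2}$. By Theorem \ref{thm:BSW}, the number of $K_i$ with $D_{K_i}\le Y$ is asymptotic to $c_iY$ for an explicit $c_i$. By the hyperbola method \cite[Lemma 3.1]{Wang}, the number of pairs with $D_{K_1}D_{K_2}\le Y$ is then asymptotic to $c_1c_2Y\log Y$. Summing over the choices gives $N_{\mathcal S}(T)\sim c_{\mathcal S}T\log T$, where
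\[
c_{\mathcal S}=\kappa_3^2\sum_{L\text{ unramified outside }\mathcal S}\ \prod_{\p\in\mathcal S}m_\p(L)\prod_{\p\notin\mathcal S}(1-|\p|^{-3})^2.
\]
If $\p\nmid6n$ is unramified in $L$, then $(1-|\p|^{-3})^2\le m_\p(L)=1+O(|\p|^{-4/3})$. So every term of $c_{\mathcal S}$ increases with $M_0$. By \eqref{eq:sandwich}, the constants $c_{\mathcal S}$ are bounded, and monotone convergence gives
\begin{equation}\label{eq:triples}
N(T)\sim\kappa_3^2\Big(\sum_L\prod_\p m_\p(L)\Big)T\log T.
\end{equation}
The sum is positive, since nilpotent groups are Galois groups over $k$ by Shafarevich's theorem.

It remains to remove the triples that are not disjoint. Let $F_i$ be the quadratic resolvent of $K_i$, and $\widetilde K_i$ its Galois closure. Every nontrivial Galois subextension of $\widetilde K_i$ contains $F_i$. So for such a triple $F_1\subseteq L$ or $F_2\subseteq\widetilde K_1L$. If all shared primes lie in $\mathcal S$, it follows that $F_1$ or $F_2$ is unramified outside $\mathcal S$. By Lemma \ref{lem:cft}(ii), the sum of $1/D_K$ over the cubic fields with such a resolvent converges. Hence there are $O_{\mathcal S}(T)$ of these triples. With Lemma \ref{lem:tail}, this shows that $o(T\log T)$ triples are not disjoint.

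The theorem now follows from Lemma \ref{lem:tuples} and \eqref{eq:triples} with $T=X^{1/(3n)}$.
\end{proof}

\section{Products with a quartic factor}\label{sec:34}

\begin{proof}[Proof of Theorems \ref{thm:34} and \ref{thm:334}]
For a quartic field $E$, let $\fr_E$ be the product of the primes $\p\nmid6n$ whose inertia is generated by a double transposition or a $4$-cycle.

\begin{lemma}\label{lem:quartic}
Let $\fu$ be a squarefree ideal. Among the quartic fields with $D_E\le Y$,
\begin{enumerate}[label=(\roman*)]
\item $O(Y|\fu|^{-2+\eps})$ satisfy $\fu\mid\fr_E$,
\item $O(Y|\fu|^{-1+\eps}+|\fu|Y^{11/12})$ satisfy $\fu\mid\fd_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \cite[Theorem 4.2]{Wang}, which extends \cite[Proposition 23]{Bha05}.

For (ii) we follow the cusp analysis of \cite{Bha05}. We may assume that $D_E>Y/2$. By \cite[\S3]{BSW}, after scaling, $E$ comes from a pair of ternary quadratic forms $(a_{ij}),(b_{ij})$ over $\OO$ whose discriminant is balanced and generates $\fd_E$ times an integral ideal of bounded norm. The two conics have no common $k$-point. The first is nonsingular, since the cubic resolvent is a field.

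Let $Z=Y^{1/12}$. We average over $(\SL_2\times\SL_3)(k_\infty)$ as in the proof of Proposition \ref{prop:S}(i). This bounds the number of fields by a constant times
\[
\sum_{s,t,u}s^{-2}t^{-6}u^{-6}N(s,t,u),
\]
where $s,t,u\ge1$ are powers of two. Here $N(s,t,u)$ counts the integral pairs that have the two geometric properties above, have discriminant divisible by $\fu$, and satisfy
\[
\|a_{ij}\|\ll Zs^{-1}w_iw_j,\quad\|b_{ij}\|\ll Zsw_iw_j,\quad(w_1,w_2,w_3)=(t^{-2}u^{-1},tu^{-1},tu^2).
\]
The product of the twelve sides of this box is $Z^{12}$. The shortest side is $z=Zs^{-1}t^{-4}u^{-2}$, which belongs to $a_{11}$.

If $z\ge|\fu|$, we count in residue classes by \eqref{eq:lattice}. The discriminant has $O(|\fu|^{11+\eps})$ zeros modulo $\fu$, so $N(s,t,u)\ll Y|\fu|^{-1+\eps}$. If $z<|\fu|$, we ignore the congruence and distinguish three cases.
\begin{itemize}
\item If $a_{11}\ne0$, all sides are $\gg1$. There are $O(Z^{12})=O(|\fu|Z^{12}/z)$ such pairs.
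\item If $a_{11}=0$ and $a_{12}\ne0$, then $b_{11}\ne0$. The other eleven sides are $\gg1$, and there are $O(Z^{12}/z)$ pairs.
\item If $a_{11}=a_{12}=0$, then $a_{13}a_{22}b_{11}\ne0$. The other ten sides are $\gg1$, and there are $O(Z^{10}s^2t^5u^4)$ pairs. Moreover, $1\ll\|a_{13}\|^2\|a_{22}\|\ll(Z/s)^3$.
\end{itemize}
In each case the number is $O(|\fu|Z^{11}st^5u^4)$. Summing over $s,t,u$ proves (ii).
\end{proof}

Let $r=1$ for Theorem \ref{thm:34} and $r=2$ for Theorem \ref{thm:334}. Write $\mathbf K=(K_1,\dots,K_r,L)$ and $m=3^rn$. Let $\fn$ be the product of the primes $\p\nmid6n$ that ramify in an entry of $\mathbf K$. Define $\mathcal R=\mathcal R(\mathbf K,E)\ge1$ by
\[
(D_{K_1\otimes\dots\otimes K_r\otimes L\otimes E})^{1/m}=D_E\mathcal R.
\]
Let $\p\nmid6n$ have inertia generator $(g,g_E)$, with $g\in S_3^r\times H$ and $g_E\in S_4$. By Lemma \ref{lem:index} it contributes $|\p|^e$ to $\mathcal R$, where
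\begin{equation}\label{eq:excess}
e=\sum_{c\text{ cycle of }g_E}\iota(g^{|c|}).
\end{equation}
Let $\alpha=10^{-3}$ and $W(E)=\sum_{\mathbf K}|\fn|^\alpha\mathcal R^{-(1-\alpha)}$.

\begin{lemma}\label{lem:W}
We have $\sum_{D_E\le Y}W(E)\ll Y$.
\end{lemma}
\begin{proof}
Let $\vartheta=0.51$ if $r=1$, and $\vartheta=0.36$ if $r=2$. We claim that
\begin{equation}\label{eq:theta}
\sum_{A=1,2,4,\dots}A^{-1.33}B(A;\q)\ll|\q|^\vartheta.
\end{equation}
For $r=1$ this follows from Lemma \ref{lem:counting}(i). For $r=2$, we use \eqref{eq:EV} and $S(X;\OO)\ll X$. A geometric mean with weights $\frac{39}{40}$ and $\frac1{40}$ gives
\[
S(A|\q|;\q)\ll\min\{A(A|\q|)^{1/3+\eps},A|\q|\}\ll A^{1.325+\eps}|\q|^{0.35+\eps}.
\]
The same bound follows for $B(A;\q)$, and this proves \eqref{eq:theta}.

Fix $E$. Call a prime dividing $\fn$ \emph{marked} if it ramifies in $E$, in $L$, or in two of the $K_i$. Fix the marked primes and the types of the $K_i$ at them. The number of choices for $L$ is bounded by Lemma \ref{lem:cft}(iii). Let $\q_i$ and $\ff_i$ be the products of the marked primes where $K_i$ has type $2$ and $3$, respectively. Write $D_{K_i}=a_i|\q_i||\ff_i|^2$. By \eqref{eq:excess}, the unmarked primes contribute $\gg\prod a_i^{4/3}$ to $\mathcal R$. So they contribute $O(\prod a_i^{-1.33})$ to $|\fn|^\alpha\mathcal R^{-(1-\alpha)}$.

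By \eqref{eq:box} and \eqref{eq:theta}, the sum of $a_i^{-1.33}$ over the fields $K_i$ is $O(|\ff_i|^\alpha|\q_i|^\vartheta)$. We now sum over the marked primes and their types, and obtain
\[
W(E)\ll\prod_{\p\nmid6n}(1+C|\p|^{x_\p}),\qquad x_\p=\max_g\{j\vartheta+2\alpha-(1-\alpha)e\}.
\]
Here $g$ runs over the inertia generators that make $\p$ marked, and $j\le r$ is the number of transpositions among the components of $g$ in $S_3^r$. In all cases $j\vartheta\le0.72$. We bound $x_\p$ by \eqref{eq:excess} and Lemma \ref{lem:index}.
\begin{itemize}
\item If $\p\nmid\fd_E$, then $e=4\iota(g)\ge\frac{16}9$. So $x_\p<-1.05$.
\item If $g_E$ is a transposition or a $3$-cycle, it has two cycles of odd length, at least one of which is a fixed point. So $e\ge\frac12,\frac23,\frac89$ for $j=0,1,2$, respectively, and $x_\p<-0.15$.
\item If $\p\mid\fr_E$, then $x_\p<0.73$.
\end{itemize}
Hence $W(E)\ll|\fr_E|^{3/4}w(E)$, where $w(E)=\prod_{\p\mid\fd_E}(1+C|\p|^{-0.15})$.

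By Lemma \ref{lem:quartic}(i), $\sum_{D_E\le Y}|\fr_E|^{9/10}\ll Y$. Next, $w(E)^6\ll\sum_{\fu\mid\fd_E}|\fu|^{-1/10}$, where $\fu$ is squarefree. By the divisor bound, the terms with $|\fu|>Y^{1/24}$ contribute $O(1)$ for each $E$. For the other terms we use Lemma \ref{lem:quartic}(ii), and we find that $\sum_{D_E\le Y}w(E)^6\ll Y$. H\"older's inequality with exponents $\frac65$ and $6$ completes the proof.
\end{proof}

By Lemma \ref{lem:W} and partial summation, the number of pairs $(\mathbf K,E)$ with $D_E\mathcal R\le T$ and $|\fn|>M_0$ is at most
\begin{equation}\label{eq:tail4}
M_0^{-\alpha}\sum_{D_E\le T}(T/D_E)^{1-\alpha}W(E)\ll M_0^{-\alpha}T.
\end{equation}

There are finitely many $\mathbf K$ with $|\fn|\le M_0$. Fix a disjoint one. Then $\mathcal R$ depends only on the completions of $E$ at the primes that ramify in $\mathbf K$. By Theorem \ref{thm:BSW}, the number of $E$ with $D_E\mathcal R\le T$ is asymptotic to $c(\mathbf K)T$ for some $c(\mathbf K)>0$.

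If $(\mathbf K,E)$ is not disjoint, the quadratic resolvent of $E$ lies in the compositum of the Galois closures of the entries of $\mathbf K$. Then no prime $\p\nmid6n\fn$ has inertia generated by a transposition in $E$. The excluded local condition has density $\gg1/|\p|$, and $\sum1/|\p|$ diverges. By Theorem \ref{thm:BSW}, there are $o(T)$ such fields $E$.

We let $M_0$ tend to infinity. By \eqref{eq:tail4}, the sum of $c(\mathbf K)$ over all disjoint $\mathbf K$ converges, and Lemma \ref{lem:tuples} gives
\[
N_k(S_3^r\times S_4\times H,X)\sim\frac1{r!}\Big(\sum_{\mathbf K}c(\mathbf K)\Big)X^{1/m}.
\]
The constant is positive, because disjoint tuples $\mathbf K$ exist by Theorem \ref{thm:33}.
\end{proof}

\end{document}
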